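\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Hamilton cycle space of graphs without large bipartite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
McDiarmid and Yolov (2017) extended Dirac's theorem by showing that a graph $G$ is Hamiltonian if $\delta(G)\ge\ta(G)$, where $\ta(G)$ is the bipartite independence number. We prove that, if $|G|$ is odd and large, the same condition forces the Hamilton cycles of $G$ to span its cycle space. This answers a question of Hefetz and Krivelevich for large graphs, and improves their bound $\delta(G)\ge\max\{2\ta(G)+9,\ta(G)+18\}$ to the optimal one. We also determine the integer lattice generated by the Hamilton cycles.
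\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{cycle space} of a graph $G$ is the subspace of $\mathbb{F}_2^{E(G)}$ spanned by the edge sets of its cycles. We call $G$ \emph{Hamilton-generated} if this space is already spanned by the Hamilton cycles. For a non-bipartite graph this can only happen when the number of vertices is odd. The property was studied for Cayley graphs by Alspach, Locke, and Witte \cite{ALW}, and it has since become a standard test of how much more than one Hamilton cycle a given sufficient condition provides.

The first condition to be tested was Dirac's. Heinig \cite{Heinig} proved that an $n$-vertex graph, with $n$ odd and large, is Hamilton-generated if its minimum degree is at least $(1/2+\eps)n$. Christoph, Nenadov, and Petrova \cite{CNP} lowered this to $n/2+O(1)$, and Hou and Yin \cite{HY} reached Dirac's bound itself.

Dirac's theorem has a generalisation that also covers sparse graphs. An \emph{$(s,t)$-hole} is a pair of disjoint vertex sets, of sizes $s$ and $t$, with no edge between them. The \emph{bipartite independence number} $\ta(G)$ is the least value of $s+t-1$ over positive integers $s,t$ for which $G$ has no $(s,t)$-hole. McDiarmid and Yolov \cite{MY} showed that every graph on at least three vertices with $\delta(G)\ge\ta(G)$ is Hamiltonian. Every graph with $\delta(G)\ge|G|/2$ satisfies this condition, since it has no $(1,\delta(G))$-hole. Dragani\'c, Munh\'a Correia, and Sudakov \cite{DMS} proved that the condition implies pancyclicity, except for balanced complete bipartite graphs, and Zhou, Broersma, Wang, and Lu \cite{ZBWL} proved that $\delta(G)>\ta(G)$ implies Hamilton-connectedness.

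Hefetz and Krivelevich \cite{HK} recently asked whether the McDiarmid--Yolov condition also makes a graph of odd order Hamilton-generated. They proved this up to a factor of two, under the assumption $\delta(G)\ge\max\{2\ta(G)+9,\ta(G)+18\}$. We show that for large graphs no strengthening of the condition is needed.

\begin{theorem}\label{thm:main}
There is $n_0$ such that every graph $G$ of odd order $n\ge n_0$ with $\delta(G)\ge\ta(G)$ is Hamilton-generated.
\end{theorem}

The bound is optimal, because $K_{d,d+1}$ has $\delta=\ta-1$ and no Hamilton cycle. For large graphs, Theorem~\ref{thm:main} contains the theorem of Hou and Yin, which we do not use.

We prove a more general statement. A \emph{weighting} of $G$ is a map $\phi$ from $E(G)$ to an abelian group $\Gamma$, and the weight of a subgraph is the sum of the weights of its edges. A weighting is \emph{Hamilton-constant} if all Hamilton cycles have the same weight. It is \emph{trivial} if there are $f:V(G)\to\Gamma$ and $c\in\Gamma$ such that $\phi(xy)=f(x)+f(y)+c$ for every edge $xy$. Trivial weightings are Hamilton-constant, and we call $G$ \emph{rigid} if the converse holds for every $\Gamma$.

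\begin{theorem}\label{thm:rigid}
There is $n_0$ such that every graph $G$ of order $n\ge n_0$ with $\delta(G)\ge\ta(G)$ and $n\ne2\delta(G)$ is rigid. Consequently, the integer combinations of its Hamilton cycles are exactly the vectors in $\Z^{E(G)}$ whose sums over the edges at each vertex all equal the same even number.
\end{theorem}

The assumption $n\neq2\delta(G)$ cannot be dropped: add two edges to one side of $K_{d,d}$, give one of them weight $1$, and give all other edges weight $0$.

\paragraph{Rotations that skip two vertices.}
As in \cite{CNP}, we look for a small subgraph that can be traversed in two ways of different weights, and try to extend it to a Hamilton cycle. Setting this subgraph aside takes us a constant below the McDiarmid--Yolov bound, so we need to understand longest paths there. The tool for this is the rotation that Letzter \cite{Letzter} introduced to prove the Jackson--Ordaz pancyclicity conjecture for large graphs. The usual rotation looks for an edge among the predecessors $u^-$ of the vertices $u$ at which the uncovered part attaches. Letzter adds the third predecessors $u^{-3}$. This doubles the set, and the skipped vertices are paid for by a long detour through the uncovered part.

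We use this in two ways. When the uncovered part contains a long path, we follow Letzter's argument, with a hole in place of an independent set. When it does not, nothing pays for the skipped vertices, but we rotate anyway. This trades an uncovered vertex for an uncovered \emph{edge}, and so shortens the path by one. The two ends of that edge have different neighbourhoods, which together are large enough for the absence of holes to let us absorb both ends. The outcome is a stability version of the McDiarmid--Yolov theorem (Lemma~\ref{lem:stability}).

\paragraph{Organisation of the paper.}
Section~\ref{sec:main} states five lemmas and derives both theorems from them. Section~\ref{sec:prelims} contains notation and common tools, and deals with the non-extremal case. The stability lemma is proved in Section~\ref{sec:stability}, and the three exceptional cases are treated in Sections~\ref{sec:cut}, \ref{sec:bip} and~\ref{sec:low}. Section~\ref{sec:conc} discusses what remains open.

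\section{Proof of the main theorems}\label{sec:main}

Call a graph $G$ \emph{$k$-robust} if $|G|\ge k+3$ and, for every set $F$ of at most $k$ vertices, $G-F$ is Hamilton-connected and has diameter at most $6$. In the following lemmas $G$ is an $n$-vertex graph with minimum degree $\delta\ge\ta(G)$, connectivity $\kappa(G)$ and independence number $\alpha(G)$.

\begin{lemma}[Stability]\label{lem:stability}
For every $k\ge1$ there is $K(k)\ge k$ such that the following holds. If $\kappa(G)\ge K(k)$, then either $G$ is $k$-robust, or $\alpha(G)\ge\delta-K(k)$ and $n\le2\delta+K(k)$.
\end{lemma}

\begin{lemma}[Robust graphs]\label{lem:robust}
If $G$ is $200$-robust, then it is rigid.
\end{lemma}

\begin{lemma}[Small connectivity]\label{lem:cut}
Let $\delta$ be sufficiently large in terms of $K\ge1$. If $\kappa(G)<K$ and $n\ne2\delta$, then $G$ is rigid.
\end{lemma}

\begin{lemma}[Almost bipartite graphs]\label{lem:bip}
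Let $\delta$ be sufficiently large in terms of $K\ge1$. If $\alpha(G)\ge\delta-K$, $n\le2\delta+K$ and $n\ne2\delta$, then $G$ is rigid.
\end{lemma}

\begin{lemma}[Small minimum degree]\label{lem:low}
If $n$ is sufficiently large in terms of $\delta$, then $G$ is rigid.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $K=K(200)$, and let $\delta_0$ be large enough for Lemmas~\ref{lem:cut} and~\ref{lem:bip}. If $\delta<\delta_0$, use Lemma~\ref{lem:low}. If $\delta\ge\delta_0$ and $\kappa(G)<K$, use Lemma~\ref{lem:cut}. Otherwise, by Lemma~\ref{lem:stability}, one of Lemmas~\ref{lem:robust} and~\ref{lem:bip} applies. So $G$ is rigid.

Let $\Lambda\le\Z^{E(G)}$ be generated by the differences of Hamilton cycles. The natural map $\phi:E(G)\to\Z^{E(G)}/\Lambda$ is Hamilton-constant, hence trivial. If $z\in\Z^{E(G)}$ sums to zero at every vertex, then $\sum_e z_e=0$, and so triviality gives $\sum_e z_e\phi(e)=0$; that is, $z\in\Lambda$. A vector that sums to $2r$ at every vertex differs from such a $z$ by $r$ times a Hamilton cycle, and a Hamilton cycle exists by \cite{MY}. The reverse inclusion is clear.
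\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\in\mathbb{F}_2^{E(G)}$ be orthogonal to every Hamilton cycle. As $n$ is odd, Theorem~\ref{thm:rigid} gives $\phi(xy)=f(x)+f(y)+c$. A Hamilton cycle then has weight $nc=c$, so $c=0$. Hence $\phi$ is orthogonal to every cycle. The Hamilton cycles and the cycles thus have the same orthogonal complement, and so the same span.
\end{proof}

\section{Preliminaries}\label{sec:prelims}

\paragraph{Holes.}
An independent set of size $s+t$ contains an $(s,t)$-hole, so $\alpha(G)\le\ta(G)$. Passing to an induced subgraph does not increase $\ta$. Whenever $\delta=\delta(G)\ge\ta(G)$, we fix integers $s,t$ such that
\[
1\le s\le t,\qquad s+t=\delta+1,\qquad\text{and $G$ has no $(s,t)$-hole.}
\]
Note that $s\le(\delta+1)/2$ and $t\le\delta$. Two disjoint vertex sets are \emph{non-adjacent} if no edge joins them.

\paragraph{Weightings.}
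Subtracting a trivial weighting affects neither Hamilton-constancy nor triviality. We use this to \emph{normalise} $\phi$ in two ways. If $\phi$ is trivial on a subgraph, we may assume that it vanishes there. If some of the edges at a vertex $a$ have a common weight, we may make this weight $0$ without changing any edge that avoids $a$.

\paragraph{Paths.}
We write $|P|$ for the number of vertices of a path $P$. An $xy$-path $Q$ is directed from $x$ to $y$, and $u<w$ means that $u$ precedes $w$ on it. The vertex $i$ steps before $u$ is $u^{-i}$, and $u^-=u^{-1}$. The subpath traversed from $u$ to $w$, in whichever direction this requires, is $Q_{u\to w}$. A \emph{linear forest} is a union of disjoint paths.

\subsection{Rotating and linking}

Let $Q$ be an $xy$-path and $u<w$. Let $P$ be a path disjoint from $Q$, possibly a single vertex, whose first vertex is adjacent to $u$ and whose last vertex is adjacent to $w$.
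\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If exactly $g$ vertices lie strictly between $u$ and $w$, then $Q_{x\to u}PQ_{w\to y}$ is an $xy$-path on $|Q|+|P|-g$ vertices.
\item\label{R2} If $i,j\ge1$, $u\le w^{-j}$, and $u^{-i}w^{-j}$ is an edge, then $Q_{x\to u^{-i}}\,Q_{w^{-j}\to u}\,P\,Q_{w\to y}$ is an $xy$-path on $|Q|+|P|-(i+j-2)$ vertices.
\end{enumerate}

\begin{proposition}\label{prop:link}
Let $H$ be $k$-robust, let $F\subseteq V(H)$, and let $x_1,y_1,\dots,x_r,y_r$ be distinct vertices of $H-F$, where $r\ge1$ and $|F|+7r\le k$. Then $V(H)-F$ can be partitioned into $r$ paths, the $i$th of which joins $x_i$ to $y_i$.
\end{proposition}

\begin{proof}
Join the first $r-1$ pairs in turn by paths on at most seven vertices, each avoiding $F$, the other prescribed vertices and the earlier paths. Join the last pair by a Hamilton path of what is left.
\end{proof}

\subsection{Switchers}

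A \emph{switcher} for $\phi$ is a pair of paths with the same ends and the same vertex set, but different weights. If $\phi$ is Hamilton-constant, then neither path of a switcher lies in a Hamilton cycle. The way we build a switcher from an even cycle is due to Christoph, Nenadov, and Petrova \cite{CNP}.

\begin{lemma}\label{lem:switcher}
Let $H$ be a graph on more than $202$ vertices. Suppose that, for every set $F$ of at most $200$ vertices, $H-F$ has diameter at most $6$ and is non-bipartite unless $H$ is bipartite. Then every non-trivial weighting $\phi$ of $H$ has a switcher on at most $200$ vertices.
\end{lemma}

\begin{proof}
For a path or even cycle with consecutive edges $e_1,e_2,\dots$, its \emph{alternating sum} is $\phi(e_1)-\phi(e_2)+\phi(e_3)-\cdots$.

Suppose that a cycle $(v_1\dots v_{2r})$ with $r\le24$ has non-zero alternating sum. For $i=2,\dots,r$, greedily join $v_i$ to $v_{2r+2-i}$ by a path of length at most $6$, so that these paths are disjoint and have no interior vertex on the cycle. Together with either perfect matching of the cycle, they form a $v_1v_{r+1}$-path. The two paths obtained in this way are a switcher on at most $48+23\cdot5\le200$ vertices.

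So assume that every even cycle of length at most $48$ has alternating sum $0$. We show that $\phi$ is trivial.

Let $x\ne y$, and let $F$ be a set of at most $48$ other vertices. If $H$ is non-bipartite, then $H-F$ has $xy$-paths of both parities and of length at most $24$. Indeed, $H-F-\{x,y\}$ has an odd cycle of length at most $13$, because its diameter is at most $6$. We can greedily join $x$ and $y$ to this cycle by disjoint paths of length at most $6$, and then go around it either way. If $H$ is bipartite, then all $xy$-paths have the same parity, and $H-F$ contains one of length at most $6$.

It follows that any two $xy$-paths of the same parity and of length at most $25$ have the same alternating sum. To see this, take a third such path, of length at most $24$, that avoids both interiors. With each of the first two it either coincides or forms an even cycle of length at most $48$.

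Fix a vertex $o$. For $y\ne o$, let $a_0(y)$ and $a_1(y)$ be the alternating sums of the even and the odd $oy$-paths of length at most $25$, whenever such paths exist. Let $xy$ be an edge of $H-o$ such that $a_0(x)$ is defined. Appending $xy$ to an even $ox$-path of length at most $24$ that avoids $y$ gives
\begin{equation}\label{eq:alt}
\phi(xy)=a_1(y)-a_0(x).
\end{equation}
Also, $\phi(oy)=a_1(y)$ for every edge $oy$. Put $f(o)=0$. If $H$ is bipartite, take $c=0$, with $f=-a_0$ on the rest of the side containing $o$ and $f=a_1$ on the other side. If $H$ is non-bipartite, then \eqref{eq:alt} holds for both orders of $x,y$. So $a_0+a_1$ takes a constant value $c$ on the connected graph $H-o$, and we take $f=-a_0$ there. In both cases $\phi(xy)=f(x)+f(y)+c$ for all edges.
\end{proof}

A Hamilton-connected graph on at least three vertices is non-bipartite, so Lemma~\ref{lem:switcher} applies to all $200$-robust graphs.

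\begin{proof}[Proof of Lemma~\ref{lem:robust}]
A non-trivial weighting has a switcher on at most $200$ vertices. After deleting its interior, we can join its ends by a Hamilton path. This gives two Hamilton cycles of different weights.
\end{proof}

\section{Stability}\label{sec:stability}

In this section we prove Lemma~\ref{lem:stability}. We take a longest path $Q$ between two given vertices, and suppose that it is not spanning. The first two claims show that the uncovered vertices span no long path. They adapt the proof of Letzter's cycle extension lemma \cite[Section~4]{Letzter}. Some uncovered vertex then has almost $\delta$ neighbours on $Q$, whose predecessors form an independent set $X$. The remaining claims show that almost every edge of $Q$ has an end in $X$, which bounds $n$.

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Put $\ell=k+7$, and let $K=K(k)\ge20\ell^2$ be sufficiently large in terms of $k$. Note that $\delta\ge K$. Let $F$ be a set of at most $k$ vertices. The graph $G-F$ is $27$-connected.

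Suppose that $G-F$ has a shortest path $x_0\dots x_7$ of length $7$. The closed neighbourhoods of $x_0,x_4,x_7$ in $G-F$ are disjoint and have size at least $\delta-k$, and the first is non-adjacent to the other two. Since $\delta-k\ge s$ and $2(\delta-k)\ge t$, this gives an $(s,t)$-hole. So $G-F$ has diameter at most $6$.

It remains to prove that $\alpha(G)\ge\delta-K$ and $n\le2\delta+K$, assuming that $G-F$ has no Hamilton $xy$-path for some $x\ne y$. Let $Q$ be a longest $xy$-path in $G-F$, and let $L=V(G)-F-V(Q)$, which is non-empty.

\begin{claim}\label{cl:cycle}
$G[L]$ has no cycle of length at least $\delta/3$.
\end{claim}

\begin{proof}
Let $C$ be such a cycle, and take $\min\{27,|Q|\}$ disjoint paths from $C$ to $Q$ in $G-F$. Using the longer arc of $C$, any two of their ends on $Q$ can be joined through a path in $G[L]$ on at least $\delta/6$ vertices. By \ref{R1}, at least $\delta/6$ vertices of $Q$ lie between any two of these ends. In particular $|Q|>27$, and there are $27$ ends.

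Put $\lambda=\lfloor\delta/12\rfloor$, and assign the block $\{u^{-1},\dots,u^{-\lambda}\}$ to each end $u$ except the first. The $26$ blocks are disjoint, and by \ref{R2} they are pairwise non-adjacent. As $13\lambda\ge\delta$, two groups of $13$ blocks contain an $(s,t)$-hole.
\end{proof}

\begin{claim}\label{cl:path}
$G[L]$ has no path on eight vertices.
\end{claim}

\begin{proof}
Otherwise, let $P$ be a longest path in $G[L]$, with ends $a,b$. All neighbours of $a$ and $b$ in $L$ lie on $P$. By Claim~\ref{cl:cycle}, each of $a,b$ has fewer than $\delta/3$ of these. Let $U_a$ and $U_b$ be their sets of neighbours on $Q$, omitting the first four vertices of $Q$. Then $|U_a|,|U_b|\ge2\delta/3-k-4$.

By \ref{R1}, neither set contains consecutive vertices of $Q$, and at least eight vertices lie between any distinct $u\in U_a$ and $w\in U_b$. Assign the block $\{u^{-1},u^{-2}\}$ to each $u$ that lies in exactly one of $U_a,U_b$. Assign the block $\{u^{-1},\dots,u^{-4}\}$ to each $u\in U_a\cap U_b$. These blocks are disjoint.

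Split $U_a\cap U_b$ as evenly as possible into two parts. Let $A$ be the union of the blocks of $U_a-U_b$ and of the first part. Let $B$ be the union of the remaining blocks. Then $|A|\ge2|U_a|-2\ge\delta$, and likewise $|B|\ge\delta$. So there is an edge between $A$ and $B$. It has the form $u^{-i}w^{-j}$, with distinct $u\in U_a$, $w\in U_b$ and $i,j\le4$. Since $i+j-2<|P|$, \ref{R2} gives a longer $xy$-path.
\end{proof}

Let $v$ be an end of a longest path in $G[L]$. By Claim~\ref{cl:path}, it has at most six neighbours in $L$. Let $U$ be its set of neighbours on $Q$ other than $x$, and put
\[
X=\{u^-:u\in U\},\qquad m=|X|\ge\delta-\ell.
\]
By \ref{R1} and \ref{R2}, the set $X\cup\{v\}$ is independent. Hence $\delta-\ell\le m\le\alpha(G)\le\delta$, and only the bound on $n$ is left to prove. Call a vertex outside $X$ \emph{poor} if it has at most $3\ell$ neighbours in $X$.

\begin{claim}\label{cl:dom}
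For every $A\subseteq X$ of size $s$, at most $\ell$ vertices outside $X$ have no neighbour in $A$. Moreover, there are at most $\ell$ poor vertices, and $|L|\le\ell$.
\end{claim}

\begin{proof}
If $\ell+1$ vertices outside $X$ had no neighbour in $A$, then together with $X-A$ they would form a set of size $m-s+\ell+1\ge t$ that is non-adjacent to $A$. This proves the first statement. The second follows, because $m-3\ell(\ell+1)\ge s$, so any $\ell+1$ poor vertices have $s$ common non-neighbours in $X$.

Finally, suppose that $v'\in L-\{v\}$ is adjacent to $u^-$ and $w^-$, where $u<w$ are in $U$. Then $Q_{x\to u^-}\,v'\,Q_{w^-\to u}\,v\,Q_{w\to y}$ is longer than $Q$. So every vertex of $L$ is poor.
\end{proof}

A \emph{run} is a component of $Q-X$, and an edge of $Q$ is \emph{free} if it lies in a run. The \emph{list} of a run is the ordering of $X$ obtained by walking along $Q$ from that run to $y$, and then from $x$ back up to the run. The next claim is a standard crossing argument.

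\begin{claim}\label{cl:order}
Let $pq$ be a free edge with $p=q^-$. In the list of its run, no neighbour of $p$ comes strictly before a neighbour of $q$.
\end{claim}

\begin{proof}
Suppose otherwise, and call these two neighbours $u^-$ and $w^-$, where $u<w$ are in $U$. If they lie on the same side of the run, then $pu^-$ and $qw^-$ are edges. If the run lies between them, then $pw^-$ and $qu^-$ are edges. We obtain one of the following paths:
\begin{align*}
&Q_{x\to p}\,Q_{u^-\to q}\,Q_{w^-\to u}\,v\,Q_{w\to y}&&\text{if both lie after the run,}\\
&Q_{x\to u^-}\,Q_{p\to w}\,v\,Q_{u\to w^-}\,Q_{q\to y}&&\text{if both lie before the run,}\\
&Q_{x\to u^-}\,Q_{q\to w^-}\,Q_{p\to u}\,v\,Q_{w\to y}&&\text{if the run lies between them.}
\end{align*}
Each has vertex set $V(Q)\cup\{v\}$, a contradiction.
\end{proof}

\begin{claim}\label{cl:short}
Every run has at most $9\ell+2$ vertices.
\end{claim}

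\begin{proof}
Let $A$ and $A'$ consist of the first $s$ and the last $s$ vertices in the list of the run. Then $|A\cap A'|\le\max\{0,2s-m\}\le\ell+1$. By Claim~\ref{cl:dom}, all but at most $3\ell$ vertices of the run are not poor and have neighbours in both $A$ and $A'$. A longer run would contain three consecutive such vertices $p<q<r$. By Claim~\ref{cl:order} for $pq$, all neighbours of $q$ in $X$ lie in $A$. By the same claim for $qr$, they all lie in $A'$. So $q$ is poor, a contradiction.
\end{proof}

We now trade $v$ for an edge.

\begin{claim}\label{cl:trade}
Suppose that $s>m/3$. Then every run that has at least two vertices and does not contain $y$ has a poor vertex.
\end{claim}

\begin{proof}
The run is followed by a vertex $w^-$ with $w\in U$, and its last two vertices are $w^{-3}$ and $w^{-2}$. Suppose that neither is poor. Then $w^{-3}$ is adjacent to $u^-$ for some $u\in U-\{w\}$. Note that $u\notin\{w^{-1},w^{-2}\}$, since $w^{-2},w^{-3}\notin X$. Write $a=w^{-1}$ and $b=w^{-2}$. Applying \ref{R2} to the edge $u^-w^{-3}$ and the one-vertex path $v$ gives an $xy$-path $Q'$ with
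\[
V(Q')=\big(V(Q)\cup\{v\}\big)-\{a,b\}.
\]

Let $U_a$ and $U_b$ be the sets of neighbours of $a$ and $b$ on $Q'$, other than $x$. Both have size at least $\delta-k-|L|-1\ge\delta-2\ell$. This is at least $t$, because $s>m/3$. The vertex $b$ has more than $3\ell$ neighbours in $X$. Apart from $a$ and possibly $x$, they all lie in $U_b-U_a$, because $a\in X$ and $X$ is independent. Therefore
\[
|U_a\cup U_b|\ge(\delta-2\ell)+(3\ell-1)\ge s+t.
\]
So we can choose disjoint sets $A\subseteq U_a$ and $B\subseteq U_b$ of sizes $t$ and $s$. Their sets of predecessors on $Q'$ do not form a hole, so there is an edge between these two sets. Applying \ref{R2} to $Q'$, this edge and the path $ab$ gives an $xy$-path on $|Q'|+2=|Q|+1$ vertices, a contradiction.
\end{proof}

If $s>m/3$, then by Claims~\ref{cl:dom}, \ref{cl:short} and~\ref{cl:trade} there are at most $(\ell+1)(9\ell+1)$ free edges.

If $s\le m/3$, take three disjoint subsets of $X$, each consisting of $s$ vertices that are consecutive in the order induced by $Q$. In the list of any run, two of these subsets are intervals, so one of them comes entirely before the other. By Claim~\ref{cl:order}, every free edge therefore has an end with no neighbour in one of the three subsets. By Claim~\ref{cl:dom}, there are at most $6\ell$ free edges.

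At most $2m$ edges of $Q$ are not free. In both cases,
\[
n=|F|+|L|+|Q|\le k+\ell+1+2m+(\ell+1)(9\ell+1)\le2\delta+K.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:slack}
Every graph $H$ with $\delta(H)>\ta(H)+K(k)$ is $k$-robust.
\end{corollary}

\begin{proof}
A separator of size less than $K(k)$ would leave two non-adjacent sets of size greater than $\ta(H)$, which is impossible. So $\kappa(H)\ge K(k)$. As $\alpha(H)\le\ta(H)<\delta(H)-K(k)$, Lemma~\ref{lem:stability} shows that $H$ is $k$-robust.
\end{proof}

\section{Small connectivity}\label{sec:cut}

Here we prove Lemma~\ref{lem:cut}. The graph splits into two robust halves. We show that a Hamilton-constant weighting is trivial on each half, and then compare Hamilton cycles that cross between the halves two and four times.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $S$ be a smallest separator, so $|S|<K$, and split $V(G)-S$ into non-empty non-adjacent sets $A$ and $B$. Both have size at least $\delta+1-|S|\ge s$, and hence at most $t-1$. It follows that
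\begin{equation}\label{eq:n}
2\delta+2-|S|\le n\le2\delta-2s+|S|.
\end{equation}
It also follows that each vertex of $A$ has at most $K$ non-neighbours in $A$, and similarly for $B$.

Add each vertex of $S$ to one of $A,B$ in which it has at least $(\delta-K)/2$ neighbours. This gives a partition $V_1\supseteq A$, $V_2\supseteq B$. Each $G[V_i]$ has minimum degree at least $(\delta-K)/2$. It has no $(K+1,2K+1)$-hole, since any $K+1$ of its vertices include one outside $S$. By Corollary~\ref{cor:slack}, both graphs $G[V_i]$ are $300$-robust. Call the edges between $V_1$ and $V_2$ \emph{crossing}.

\begin{claim}\label{cl:four}
We may assume that there are three disjoint crossing edges, and that some Hamilton cycle has exactly four crossing edges.
\end{claim}

\begin{proof}
If $|S|\ge4$, then $G$ is $4$-connected, so there are four disjoint crossing edges. By Proposition~\ref{prop:link} they can be joined into a Hamilton cycle using two paths on each side.

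Suppose that $|S|\le3$. If $s=1$, then every vertex has fewer than $t=\delta$ non-neighbours, so $n\le2\delta$. If $s\ge2$, then $n<2\delta$ by \eqref{eq:n}. As $n\ne2\delta$, \eqref{eq:n} now forces $n=2\delta-1$, $|S|=3$ and $|A|=|B|=\delta-2$. So $S=\{z_1,z_2,z_3\}$ is completely joined to $A\cup B$, and we may take $V_1=A$ and $V_2=B\cup S$. Three disjoint crossing edges clearly exist. Take distinct $a_1,\dots,a_4\in A$ and the edges $z_1a_1,a_2z_2,z_2a_3,a_4z_3$. Complete them to a Hamilton cycle with an $a_1a_2$-path and an $a_3a_4$-path that partition $A$, and a Hamilton $z_3z_1$-path in $G[V_2]-z_2$.
\end{proof}

Let $\phi$ be Hamilton-constant, and let $a_ib_i$, for $i\in\{1,2,3\}$, be disjoint crossing edges with $a_i\in V_1$.

\begin{claim}
$\phi$ is trivial on $G[V_1]$ and on $G[V_2]$.
\end{claim}

\begin{proof}
By symmetry it suffices to consider $H=G[V_1]$. Since $G[V_2]$ is Hamilton-connected, for fixed $i\neq j$ all Hamilton $a_ia_j$-paths of $H$ have the same weight. By Proposition~\ref{prop:link}, a switcher on at most $200$ vertices in $H'=H-\{a_1,a_2\}$ would extend to two Hamilton $a_1a_2$-paths of different weights. So, by Lemma~\ref{lem:switcher}, we may normalise $\phi$ to vanish on $H'$.

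Any two edges from $a_1$ to $H'$ are the first edges of two Hamilton $a_1a_2$-paths with a common last edge, so they have the same weight. We normalise this weight to $0$, and do the same at $a_2$. Finally, if $a_1a_2$ is an edge, then $H$ has Hamilton $a_1a_3$-paths both with and without it, so its weight is $0$ too.
\end{proof}

After subtracting trivial weightings, we may assume that $\phi=0$ on $G[V_1]$ and that $\phi$ has a constant value $c$ on $G[V_2]$. Any two disjoint crossing edges $e,e'$ lie in a Hamilton cycle with no other crossing edge, whose weight is $\phi(e)+\phi(e')+(|V_2|-1)c$. So the three edges $a_ib_i$ have a common weight $\gamma$. Every crossing edge is disjoint from one of these three, and thus also has weight $\gamma$.

A Hamilton cycle with four crossing edges has $|V_2|-2$ edges inside $V_2$. Therefore $4\gamma+(|V_2|-2)c=2\gamma+(|V_2|-1)c$, that is, $c=2\gamma$. Hence $\phi(xy)=f(x)+f(y)$, where $f=0$ on $V_1$ and $f=\gamma$ on $V_2$.
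\end{proof}

\section{Almost bipartite graphs}\label{sec:bip}

Next we prove Lemma~\ref{lem:bip}. We find a bipartition that is almost complete and almost balanced. Hamilton cycles can then be built from any small set of edges inside the parts that corrects the imbalance, and the absence of holes supplies enough such edges. We use the theorem of Moon and Moser \cite{MM} that a bipartite graph with two parts of size $N\ge2$ and minimum degree greater than $N/2$ is Hamiltonian.

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
Put $\eps=1/(10^4K)$. Let $I$ be a maximum independent set and $J=V(G)-I$. Then $\delta-K\le|I|\le\delta\le|J|\le\delta+2K$, and each vertex of $I$ has at most $2K$ non-neighbours in $J$.

Call a vertex of $J$ \emph{exceptional} if it has more than $\delta/100$ non-neighbours in $I$. There are at most $200K$ such vertices. Move to $I$ those that have fewer than $\delta/3$ neighbours in the original set $I$; each has at least $\delta/3$ non-exceptional neighbours in $J$. Name the resulting parts $V_1,V_2$ so that $d=|V_1|-|V_2|\ge0$. Then $d\le403K$.

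As long as $d\ge2$ and some vertex of $V_1$ has at least $\eps\delta$ neighbours in $V_1$, move this vertex to $V_2$, call it exceptional, and update $d$. There are at most $202K$ such moves. The final partition has the following properties.
\begin{itemize}
\item Both parts have size at least $0.99\delta$, and at most $402K$ vertices are exceptional.
\item Every vertex has at least $\eps\delta/2$ neighbours in the opposite part. Every non-exceptional vertex has at most $\delta/50$ non-neighbours there.
\item $0\le d\le403K$, and if $d\ge2$ then $G[V_1]$ has maximum degree less than $\eps\delta$.
\end{itemize}
Let $H$ be the bipartite graph of edges between $V_1$ and $V_2$, and let $E_i=E(G[V_i])$. If $|F|\le\eps\delta/4$, then $H-F$ has diameter at most $5$. Indeed, in $H-F$ every vertex has a non-exceptional neighbour, and any two non-exceptional vertices in the same part have a common neighbour.

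Call a linear forest in $G$ \emph{balancing} if it has at most $10^4K$ vertices, and has exactly $d$ more edges in $E_1$ than in $E_2$.

\begin{claim}\label{cl:extend}
Every balancing forest can be completed to a Hamilton cycle using edges of $H$.
\end{claim}

\begin{proof}
Add the uncovered exceptional vertices as one-vertex paths. Greedily connect all the paths into a single path $P$, using paths of length at most $5$ in $H$. Extend $P$ by a few edges of $H$ so that its ends $x\in V_1$ and $y\in V_2$ are non-exceptional. The order of $P$ is bounded in terms of $K$. Counting the degrees in $P$ on each side shows that $P$ has exactly $d$ more vertices in $V_1$ than in $V_2$.

Thus $H-V(P)$ is balanced, with parts of size at least $0.9\delta$, and has no exceptional vertex. By the Moon--Moser theorem it has a Hamilton cycle $C$. Each of $x,y$ has at most $\delta/50$ non-neighbours in the opposite part, so some edge $pq$ of $C$ has $p$ adjacent to $x$ and $q$ adjacent to $y$. Replacing $pq$ by $pPq$ gives the required cycle.
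\end{proof}

\begin{claim}\label{cl:inside}
$G[V_1]$ has at least $\delta/2$ non-isolated vertices. If $d=0$, so does $G[V_2]$. If $d\ge2$, then $G[V_1]$ has a matching of size $d+4$.
\end{claim}

\begin{proof}
Suppose that $|V_1|\ge\delta+1=s+t$. Then $G[V_1]$ has fewer than $s$ isolated vertices, as there is no $(s,t)$-hole. So it has more than $t\ge\delta/2$ non-isolated ones. Suppose instead that $|V_1|\le\delta$. Since $n\ne2\delta$, we have $|V_2|<\delta$, and so $G[V_1]$ has no isolated vertex. When $d=0$ the same argument applies to $V_2$.

If $d\ge2$, a maximal matching $M$ in $G[V_1]$ satisfies $2|M|(1+\eps\delta)\ge\delta/2$. Hence $|M|\ge1/(8\eps)\ge d+4$.
\end{proof}

Let $\phi$ be Hamilton-constant. By Claim~\ref{cl:inside} there is a matching $M_0\subseteq E_1$ of size $d$. Any path on at most $200$ vertices in $H-V(M_0)$ forms a balancing forest together with $M_0$, and so lies in a Hamilton cycle. By Lemma~\ref{lem:switcher}, we may therefore normalise $\phi$ to vanish on $H-V(M_0)$.

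Let $a\in V(M_0)$, and let $ab,ab'$ be edges of $H$. Attach to each other vertex of $M_0$ one edge of $H$, so that the new ends are distinct and avoid $b$ and $b'$. Adding either $ab$ or $ab'$ gives a balancing forest in which all vertices of $M_0$ have degree $2$. By Claim~\ref{cl:extend}, $\phi(ab)=\phi(ab')$. After normalising at each $a\in V(M_0)$, we have $\phi=0$ on $H$. By Claim~\ref{cl:extend} again, all balancing forests now have the same weight $h$.

We show that there is $c$ such that $\phi=c$ on $E_1$ and $\phi=-c$ on $E_2$.
\begin{itemize}
\item If $d=0$, then the empty forest gives $h=0$. Both $E_1$ and $E_2$ are non-empty, and $\phi(e)+\phi(e')=0$ for all $e\in E_1$ and $e'\in E_2$. This suffices.
\item If $d=1$, then every edge of $E_1$ has weight $c=h$. Two edges of $E_1$ and any edge $e'\in E_2$ form a balancing forest, so $\phi(e')=-c$.
\item If $d\ge2$, then any two edges of $E_1$ are both disjoint from some matching of size $d-1$ in $E_1$. So all edges of $E_1$ have a common weight $c$, and $h=dc$. A matching of size $d+1$ in $E_1$ and any edge $e'\in E_2$ form a balancing forest, so $\phi(e')=-c$.
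\end{itemize}
Hence $\phi(xy)=f(x)+f(y)+c$, where $f=0$ on $V_1$ and $f=-c$ on $V_2$.
\end{proof}

\section{Small minimum degree}\label{sec:low}

Finally, we prove Lemma~\ref{lem:low}. Now fewer than $s$ vertices have small degree, and the rest of the graph is robust. The small-degree vertices have just enough neighbours to let us examine their edges one at a time.

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Put $k=300+10\delta^2$ and $D=2K(k)$, and let $Z$ be the set of vertices of degree less than $D$. As $n$ is large, any $s$ vertices of $Z$ would have $t$ common non-neighbours. So $|Z|\le s-1$. Since $\delta\ge2s-1$, each $z\in Z$ has at least $|Z|+2$ neighbours outside $Z$. Choose $|Z|+2$ of them for each $z$, and let $W$ be the set of all chosen vertices.

Put $T=Z\cup W$ and $H=G-T$. Then $|T|\le\delta^2$ and $\delta(H)\ge D-\delta^2>\ta(H)+K(k)$. So $H$ is $k$-robust by Corollary~\ref{cor:slack}. By Lemma~\ref{lem:robust} we may assume that $Z\ne\emptyset$.

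\begin{claim}\label{cl:greedy}
Let $Y\subseteq Z$ and $W'\subseteq W$, and suppose that each vertex of $Y$ has at least $|Y|+1$ neighbours in $W'$. Then there is a linear forest of edges between $Y$ and $W'$ in which every vertex of $Y$ has degree $2$. At most $\max\{0,|Y|-1\}$ vertices of $W'$ have degree $2$ in it.
\end{claim}

\begin{proof}
Add the vertices of $Y$ one by one. The first has two neighbours in $W'$. After $j\ge1$ steps, at most $j-1$ vertices of $W'$ have degree $2$. So the next vertex has three neighbours in $W'$ of degree at most $1$. Join it to two of them that are not the ends of the same path.
\end{proof}

A \emph{cover} is a linear forest in which every edge meets $T$ and every vertex of $Z$ has degree $2$. Each vertex of $W$ has at least $k$ neighbours in $H$. We can therefore add pendant edges from $W$ to new vertices of $H$, until all vertices of $T$ have degree $2$, while avoiding any $200$ given vertices of $H$ that are not in the cover. By Proposition~\ref{prop:link}, the resulting forest extends to a Hamilton cycle using edges of $H$. This cycle can be made to contain any given path on at most $200$ vertices in $H$ that is disjoint from the forest.

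Let $\phi$ be Hamilton-constant. We make it vanish in four steps.

\smallskip\noindent\emph{Edges of $H$.}
Claim~\ref{cl:greedy} gives a cover inside $T$. By the previous paragraph, every path on at most $200$ vertices in $H$ lies in a Hamilton cycle. By Lemma~\ref{lem:switcher}, we may normalise $\phi$ to vanish on $H$.

\smallskip\noindent\emph{Edges between $W$ and $H$.}
Let $a\in W$, and let $b,b'$ be neighbours of $a$ in $H$. Claim~\ref{cl:greedy}, with $Y=Z$ and $W'=W-\{a\}$, gives a cover that avoids $a$. Add pendant edges in two ways that differ only in the use of $ab$ or $ab'$. Extending both forests to Hamilton cycles shows that $\phi(ab)=\phi(ab')$. We normalise this weight to $0$.

\smallskip\noindent\emph{Edges between $Z$ and $V(G)-Z$.}
Let $z\in Z$, and let $a,b\notin Z$ be distinct neighbours of $z$. Let $\cF$ be the forest given by Claim~\ref{cl:greedy} for $Y=Z-\{z\}$ and $W'=W-\{a,b\}$. The vertex $z$ has at least $|Z|$ neighbours in $W'$, so one of them, say $u$, has degree at most $1$ in $\cF$. Both $\cF+zu+za$ and $\cF+zu+zb$ are covers, and they extend to Hamilton cycles using edges of weight $0$. So $\phi(za)=\phi(zb)$, and we normalise this weight to $0$.

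\smallskip\noindent\emph{Edges inside $W$ or inside $Z$.}
The cover from the first step now extends to a Hamilton cycle of weight $0$. So all Hamilton cycles have weight $0$. To show that an edge $e$ inside $W$ or $Z$ has weight $0$, it suffices to find a cover in which $e$ is the only such edge.

If $e=ab$ lies in $W$, pick $z\in Z$ and take $\cF$ as in the third step. At least three neighbours of $z$ in $W$ have degree at most $1$ in $\cF+e$. Join $z$ to two of them that are not the ends of the same path.

If $e=zz'$ lies in $Z$, apply Claim~\ref{cl:greedy} with $Y=Z-\{z,z'\}$ and $W'=W$. Each of $z,z'$ has at least three neighbours in $W$ of degree at most $1$ in the resulting forest. Add a path $azz'a'$, where $a,a'$ are distinct such neighbours that are not the ends of the same path.

Thus $\phi=0$ after normalisation, and $G$ is rigid.
\end{proof}

\section{Conclusion}\label{sec:conc}

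We have shown that the McDiarmid--Yolov condition, with no strengthening, makes every large graph of odd order Hamilton-generated. Our proof needs $n$ to be large, and we do not know whether Theorem~\ref{thm:main} holds for all odd $n$. It would also be interesting to classify the non-rigid graphs with $\delta(G)\ge\ta(G)$ and $n=2\delta(G)$. By Lemmas~\ref{lem:stability} and~\ref{lem:robust}, they have either bounded connectivity or an independent set of size $n/2-O(1)$.

Hefetz and Krivelevich \cite{HK} also ask about the condition $\kappa(G)>\alpha(G)$, which is the one in Letzter's theorem. Some exceptions must be allowed there. Join two cliques, each on at least three vertices and of odd total order, by a matching of size three. Then $\kappa=3$ and $\alpha=2$. Every Hamilton cycle uses an even number of edges of the odd clique, whereas a triangle in that clique does not, so the graph is not Hamilton-generated. Our stability argument relies on holes and does not apply under this condition, and we leave the following open.

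\begin{question}
Is every graph $G$ with $\kappa(G)>\alpha(G)$ and $\kappa(G)$ sufficiently large rigid?
\end{question}

\end{document}
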